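\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm, hyperref}

\newcommand{\epsi}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ipr}[2]{\langle#1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Step}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Simultaneous packing and covering in $L_p$ for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanepoel showed that the simultaneous packing and covering constant of $\ell_p$ is $2^{1-1/p}$.
For $p>2$, the constant of every other separable infinite-dimensional $L_p$-space was known to lie in the interval $[2^{1/p},2^{1-1/p}]$.
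We prove that it equals neither endpoint and that it tends to $1$ as $p\to\infty$, even for lattice packings.
For $L_p[0,1]$ it is $1+\Theta(1/p)$.
\end{abstract}

\maketitle

\section{Introduction}
The simultaneous packing and covering constant of a normed space records by how much the balls of a well-chosen packing have to be inflated before they cover the space.
It goes back to Rogers \cite{Rogers}, and the finite-dimensional theory is surveyed by Zong \cite{Zong}.
Swanepoel \cite{Swanepoel} computed the constant of $\ell_p$ with the help of a construction of Klee \cite{Klee}.
De Bernardi, Russo and Somaglia \cite{DRS} showed that lattice packings give the same value, and together with Sezgek \cite{DRSS} they extended the result to all infinite-dimensional spaces $L_p(\mu)$ with $p\leq 2$.
For $p>2$ they obtained a lower and an upper bound, which tend to the trivial bounds $1$ and $2$ as $p\to\infty$.

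Here we improve both bounds for every $p>2$ and every separable infinite-dimensional $L_p(\mu)$ other than $\ell_p$, and we determine the limit as $p\to\infty$.
In Klee's construction each new center is displaced along a coordinate of its own.
Our main idea is to displace it along a new Rademacher function instead.
These functions all have the same support, and this separates a new center from all but a bounded number of the old ones, which can then be treated individually.

\section{The packing and covering constants}
All spaces are real, and $B(x,r)$ is the closed ball of radius $r$ about $x$.
A subset $P$ of a normed space $X$ is \emph{$d$-separated} if distinct points of $P$ are at distance at least $d$.
Its \emph{covering radius} is
\[R(P):=\sup_{x\in X}\dist(x,P).\]

\begin{definition}
The \emph{simultaneous packing and covering constant} of $X$ and its \emph{lattice} version are
\begin{align*}
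\gamma(X)&:=\inf\{R(P): \text{$P$ is a $2$-separated subset of $X$}\},\\
\gamma^*(X)&:=\inf\{R(P): \text{$P$ is a $2$-separated subgroup of $X$}\}.
\end{align*}
\end{definition}

Clearly $1\leq\gamma(X)\leq\gamma^*(X)$.
After rescaling,
\[2/\gamma(X)=\sup\{d:\text{some $d$-separated $P\subseteq X$ has $R(P)\leq1$}\},\]
and likewise for $\gamma^*(X)$ and subgroups.
We always use this normalization.

The \emph{Kottman constant} $K(X)$ is the supremum of those $d$ for which the unit ball contains an infinite $d$-separated set.
Every infinite-dimensional $X$ satisfies $\gamma(X)\geq 2/K(X)$, an inequality that originates with Casini, Papini and Zanco (see \cite[Section~2.3]{DRSS}).
Swanepoel asked whether equality always holds, and counterexamples were found in \cite{DRSS}.

\section{The main theorem}
Swanepoel's theorem \cite{Swanepoel} and its lattice version \cite{DRS} state that
\[\gamma(\ell_p)=\gamma^*(\ell_p)=2^{1-1/p}\qquad(1\leq p<\infty).\]
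By \cite[Theorem~B]{DRSS} the same is true of any infinite-dimensional $L_p(\mu)$ if $p\leq 2$, while
\[2^{1/p}\leq\gamma(L_p(\mu))\leq\gamma^*(L_p(\mu))\leq 2^{1-1/p}\qquad(2<p<\infty).\]
We write $L_p$ for $L_p[0,1]$.

\begin{theorem}
Let $2<p<\infty$, and let $X$ be a separable infinite-dimensional space $L_p(\mu)$ that is not isometric to $\ell_p$. Then
\begin{equation}\label{strict}
2^{1/p}<\bigl(2+10^{-5}(1-2/p)^2\bigr)^{1/p}\leq\gamma(X)\leq\gamma^*(X)<2^{1-1/p},
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{limit}
\gamma^*(X)\leq 1+C\sqrt{(\log p)/p}.
\end{equation}
Moreover, as $p\to\infty$,
\begin{equation}\label{sharp}
\gamma^*(L_p)\leq\bigl(2+\sqrt6+o(1)\bigr)^{1/p}.
\end{equation}
\end{theorem}

Thus for $p>2$ Swanepoel's value characterizes $\ell_p$ among the separable infinite-dimensional $L_p$-spaces.
As $p\to\infty$, the constant of $\ell_p$ tends to the worst possible value $2$, and that of each of the others tends to the best possible value $1$.
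By \eqref{strict} and \eqref{sharp}, both $\gamma(L_p)-1$ and $\gamma^*(L_p)-1$ are of exact order $1/p$.
Since $K(L_p)=2^{1-1/p}$ for $p>2$ (see \cite{DRSS}), the space $L_p$ is itself a counterexample to Swanepoel's question.

Separability cannot be dropped, because $\ell_p(\omega_1)\oplus_p L_p$ has constant $2^{1-1/p}$ by \cite[Theorem~B]{DRSS}.
We do not determine the exact value of $\gamma(L_p)$ for any $p>2$, and we do not claim that the constants $10^{-5}$ and $2+\sqrt6$, or the rate in \eqref{limit}, are optimal.

By the isometric classification of separable $L_p$-spaces \cite{Lacey}, we may assume from now on that
\[X=L_p\oplus_p\ell_p(I),\qquad 2<p<\infty,\]
where $I$ is countable and possibly finite or empty.
So $\mu$ is Lebesgue measure on $[0,1]$ together with counting measure on $I$.
We write $x=(x',x'')$ for the two components of $x\in X$.
A norm without subscript is a $p$-norm, and $\ipr{\cdot}{\cdot}$ is the inner product of $L_2(\mu)$.
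For a number or function $x$ we put
\[\hat x:=\sgn(x)\abs{x}^{p/2}.\]
This is the Mazur map \cite{Mazur}, and $\norm{\hat x}_2^2=\norm{x}^p$.

The lower bound in \eqref{strict} is proved in Section~\ref{lower} and the upper bound in Section~\ref{construction}.
Section~\ref{large} contains the proofs of \eqref{sharp} and \eqref{limit}.

\section{The lower bound}\label{lower}
Put $\kappa:=1-2/p$.
The first lemma inserts a middle term into a standard estimate for the Mazur map.

\begin{lemma}\label{mazur}
For all $u,v\in X$,
\[2^{1-p}\norm{u-v}^p\leq\frac{\norm{u}^p+\norm{v}^p}{p}+\kappa\ipr{\abs{\hat u}}{\abs{\hat v}}-\ipr{\hat u}{\hat v}\leq\tfrac12\norm{\hat u-\hat v}_2^2.\]
\end{lemma}
\begin{proof}
It is enough to consider real numbers $u,v$.
The second inequality follows from $2\abs{\hat u\hat v}\leq\abs{u}^p+\abs{v}^p$.
If $uv\geq0$, the middle term equals $(\hat u-\hat v)^2/p\geq\abs{u-v}^p/p$, and the first inequality follows from $p\leq2^{p-1}$.

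If $uv<0$, by symmetry and homogeneity we may take $u=e^h$ and $v=-e^{-h}$ with $h\geq0$.
We then have to show that
\[\cosh^ph\leq1+(\cosh ph-1)/p.\]
The two sides agree at $h=0$.
Their derivatives, divided by $\cosh^ph$, are $pT$ and
\[\frac{(1+T)^p-(1-T)^p}{2}=\frac p2\int_{-T}^T(1+s)^{p-1}\,ds,\]
where $T=\tanh h$.
As the integrand is convex, the latter is at least $pT$.
\end{proof}

Swanepoel \cite{Swanepoel} found infinitely many centers near a deep hole by moving the hole along a far coordinate.
We add a penalty term to his argument, in the manner of Ekeland's principle \cite{Ekeland}, in order to control where the hole lies.

\begin{lemma}\label{hole}
Let $P\subseteq X$ with $R(P)\leq1$, let $x\in X$ and $0<\epsi<1$.
There is an $s\in X$, vanishing outside $[0,\epsi]$, such that
\[(1-\epsi)\norm{s}^p\leq1-\dist(x,P)^p\]
and $B(x+s,1+\epsi)\cap P$ is infinite.
\end{lemma}
\begin{proof}
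The function $\Phi(s):=\dist(x+s,P)^p-(1-\epsi)\norm{s}^p$ on $L_p[0,\epsi]$ is at most $1$.
Let $h:=\epsi/2$, and choose $s$ with $\Phi(s)\geq\Phi(0)$ and $\Phi(s)>\sup\Phi-\epsi h^p$.
The first condition gives the bound on $\norm{s}$.

Take unit vectors $e_n\in L_p[0,\epsi]$ whose supports have measure tending to $0$, so that $\norm{z+he_n}^p\to\norm{z}^p+h^p$ for each $z\in X$.
The points of $P$ outside $B(x+s,1+\epsi)$ are at distance at least $1+h$ from $x+s+he_n$.
If only finitely many points of $P$ were inside this ball, we would therefore have
\[\liminf_{n\to\infty}\dist(x+s+he_n,P)^p\geq\dist(x+s,P)^p+h^p.\]
This gives $\liminf_n\Phi(s+he_n)\geq\Phi(s)+\epsi h^p>\sup\Phi$, which is absurd.
\end{proof}

The lower bound in \eqref{strict} is a consequence of the next statement, since $(2/d)^p=2/D$.

\begin{proposition}
If $P\subseteq X$ is $d$-separated and $R(P)\leq1$, then $D:=2^{1-p}d^p$ satisfies $D\leq1-5\cdot10^{-6}\kappa^2$.
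\end{proposition}
\begin{proof}
We may assume that $D\geq0.98$.
The plan is to find a point $x$ with two nearest points $y_1,y_2\in P$ for which the functions $\abs{y_1-x}$ and $\abs{y_2-x}$ are noticeably different, and then to apply Lemma~\ref{hole} at $x$.

We first choose $y_1$ and $y_2$.
By Lemma~\ref{hole}, for any small $\epsi>0$ there are $c\in X$ and distinct points $c+v_n\in P$ with $\norm{v_n}\leq1+\epsi$.
Pass to a subsequence for which $\hat v_n$ converges weakly in $L_2(\mu)$ and $v_n''$ converges coordinatewise to some $\xi\in\ell_p(I)$.
Then $\lim_n\lim_k\ipr{\hat v_n}{\hat v_k}\geq0$.
Hence, for $n$ large and $k$ large in terms of $n$, Lemma~\ref{mazur} gives
\[2^{1-p}\norm{v_n-v_k}^p\leq(1+\epsi)^p+\epsi.\]
We may also arrange that $v_n''$ is within $\epsi$ of $\xi$ at the finitely many coordinates where $\abs{\xi}>\epsi$, and that $v_k''$ is within $\epsi$ of $\xi$ wherever $\abs{v_n''}>\epsi$.
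Then $\norm{v_n''-v_k''}_\infty\leq1+3\epsi$.
Taking $\epsi$ small and translating $P$, we obtain distinct points $y_1=w$ and $y_2=-w$ of $P$ such that
\[0.49\leq W:=\norm{w}^p\leq0.505\quad\text{and}\quad\norm{w''}_\infty^p\leq1/4.\]
Let $y$ be any other point of $P$.
Lemma~\ref{mazur} gives $2D\leq\norm{\hat y\pm\hat w}_2^2$ for both signs, so $\norm{y}^p\geq2D-W>eW$.
Consequently
\begin{equation}\label{others}
\norm{y}\geq(1+1/p)\norm{w}.
\end{equation}

The measure $\abs{w}^p\,d\mu$ has no atom of mass greater than $1/4$, so it takes a value within $1/8$ of $W/2$.
Passing to a complement if necessary, we find a set $E$ with $0.12\leq\int_E\abs{w}^p\,d\mu\leq W/2$.
Let $t:=1/(2p)$, and let $x$ equal $tw$ on $E$ and $-t_0w$ off $E$.
Here $t_0\in[0,t]$ is chosen, by the intermediate value theorem, so that $\norm{y_1-x}=\norm{y_2-x}$.
Since $\norm{x}\leq t\norm{w}$, it follows from \eqref{others} that this common distance is $\dist(x,P)$.
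Also $(1+t)^{p/2}-(1-t)^{p/2}\geq5/4-e^{-1/4}>0.47$, whence
\begin{equation}\label{different}
\int_E\bigl(\abs{y_1-x}^{p/2}-\abs{y_2-x}^{p/2}\bigr)^2\,d\mu\geq0.12\cdot0.47^2>4\cdot0.0066.
\end{equation}

Now apply Lemma~\ref{hole} at $x$ with a new parameter $\epsi$.
In the rest of the proof $o(1)$ refers to $\epsi\to0$.
Put $z_i:=y_i-x-s$.
As $s$ vanishes outside $[0,\epsi]$, we have
\[\norm{z_i}^p\leq\dist(x,P)^p+\norm{s}^p+o(1)\leq1+o(1),\]
and, by \eqref{different} and the parallelogram law,
\[\bigl\lVert\tfrac12(\abs{\hat z_1}+\abs{\hat z_2})\bigr\rVert_2\leq1-0.0033+o(1).\]
Choose distinct points $x+s+u_n\in P\setminus\{y_1,y_2\}$ such that $\norm{u_n}\leq1+\epsi$ and $\hat u_n$ has a weak limit $\beta$ in $L_2(\mu)$.
Apply Lemma~\ref{mazur} to $u_n$ and $u_k$, and let first $k$ and then $n$ tend to infinity.
This yields $D\leq2/p+\kappa-\norm{\beta}_2^2+o(1)$.
Therefore $\delta:=1-D$ is non-negative and $\norm{\beta}_2\leq\sqrt\delta+o(1)$.
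Next apply Lemma~\ref{mazur} to $z_i$ and $u_n$, average over $i=1,2$, and let $n\to\infty$.
By the Cauchy--Schwarz inequality,
\[1-\delta\leq2/p+\kappa(1-0.0033)+\sqrt\delta+o(1).\]
Since $\delta\leq0.02$, we conclude that $0.0033\kappa\leq\delta+\sqrt\delta\leq1.15\sqrt\delta$, and so $\delta\geq5\cdot10^{-6}\kappa^2$.
\end{proof}

\section{Constructing lattice packings}\label{construction}
Let $r_1,r_2,\dots$ be the Rademacher functions, let $\Step_n$ be the space of functions on $[0,1]$ that are constant on the dyadic intervals of length $2^{-n}$, and let $X_n:=\Step_n\oplus\ell_p(I)\subseteq X$.
If $g,a\in\Step_n$, then
\begin{equation}\label{average}
\norm{g+ar_{n+1}}^p=\frac12\int_0^1\bigl(\abs{g+a}^p+\abs{g-a}^p\bigr).
\end{equation}

The construction depends on a number $b\in(0,1)$ and on a set $G=-G\subseteq X$ of permitted differences, which must contain every $w$ with $\norm{w'}\geq2b$.
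Call a subgroup $\Lambda$ of $X_n$ \emph{triangular} if it is generated by vectors $y_k$, with $k$ in some subset of $\{1,\dots,n\}$, such that
\[y_k'=g_k+a_kr_k,\qquad g_k,a_k\in\Step_{k-1},\qquad a_k\geq b\text{ everywhere}.\]
An \emph{uncovered coset} in $X_n$ is a set $Z=x+\Lambda$, where $x\in X_n$, the subgroup $\Lambda\subseteq X_n$ is triangular, $\Lambda\setminus\{0\}\subseteq G$, and $\norm{z}>1$ for all $z\in Z$.
The following recursion is the lattice form of Klee's construction from \cite{DRS,DRSS}, with room left for choosing the displacement $v$.

\begin{lemma}\label{recursion}
Suppose that for each $n$ and each uncovered coset $Z$ in $X_n$ there are $a\in\Step_n$ with $a\geq b$ and $u\in\ell_p(I)$ such that $v:=(ar_{n+1},u)$ satisfies
\[\norm{v}\leq1\quad\text{and}\quad Z+v\subseteq G.\]
If all elements of $G$ have norm at least $d$, then $\gamma^*(X)\leq2/d$.
\end{lemma}
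\begin{proof}
Choose a dense sequence $(x_n)_{n\geq0}$ in $X$ with $x_n\in X_n$.
Starting from $\Lambda_0:=\{0\}$, we define triangular subgroups $\Lambda_n\subseteq X_n$ with $\Lambda_n\setminus\{0\}\subseteq G$.
If $\Lambda_n$ meets $B(x_n,1)$, put $\Lambda_{n+1}:=\Lambda_n$.
Otherwise $Z:=x_n+\Lambda_n$ is an uncovered coset, and with the corresponding $v$ we put
\[\Lambda_{n+1}:=\Lambda_n+\Z(x_n+v).\]
This group is triangular.
Consider an element $w=y+j(x_n+v)$ with $y\in\Lambda_n$ and $j\neq0$.
If $j=\pm1$, then $w\in\pm(Z+v)\subseteq G$.
If $\abs{j}\geq2$, then $\norm{w'}\geq\norm{ja}\geq2b$ by \eqref{average} and convexity, so again $w\in G$.
The union of the $\Lambda_n$ is thus a $d$-separated subgroup.
It meets every $B(x_n,1)$, so its covering radius is at most $1$.
\end{proof}

The condition $a_k\geq b$ ensures that a coset has few elements that are small on $[0,1]$, however large $n$ is.
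Part (b) below is proved by counting layer by layer, as in the enumeration of lattice points in \cite{FP}.

\begin{lemma}\label{few}
Let $Z\subseteq X_n$ be a coset of a triangular subgroup.
\begin{enumerate}
\item[(a)] For all $z\in Z$ with at most one exception, $\abs{z'}\geq b/2$ on a set of measure at least $1/4$.
\item[(b)] For each $\eta>0$, at most $\eta^{-3}$ elements $z\in Z$ satisfy $\norm{z'}_2^2\leq(1-\eta)b^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $w$ is the difference of two distinct elements of $Z$, then $w'=g+ja_kr_k$ for some $k$, some $g\in\Step_{k-1}$ and some integer $j\neq0$.
Hence $\abs{w'}\geq b$ on a set of measure at least $1/2$, and the two elements cannot both be exceptions.

(b) We use induction on $n$.
The statement is clear if $\eta>1$ or $n=0$.
For $z\in Z$ write $z'=g+hr_n$ with $g,h\in\Step_{n-1}$, so that $\norm{z'}_2^2=\norm{g}_2^2+\norm{h}_2^2$.
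Split $Z$ into layers, namely the cosets of the group generated by the $y_k$ with $k<n$.
On a layer, $h$ is fixed and $(g,z'')$ runs through a coset of a triangular subgroup of $X_{n-1}$.
With $t:=\norm{h}_2/b$, the layer therefore contributes at most $(\eta+t^2)^{-3}$ elements, and none unless $t^2\leq1-\eta$.

The functions $h$ of distinct layers differ by non-zero integer multiples of $a_n$, and $\norm{a_n}_2\geq b$.
So at most two layers contribute, and we need only consider the case of exactly two, with parameters $t_1\leq t_2$.
Then $t_1+t_2\geq1$ and $t_2\geq1/2$, which gives
\[\eta\leq1-t_2^2\leq t_1(1+t_2)\leq3t_1t_2.\]
The numbers $q_i:=3t_i^2/\eta$ thus satisfy $q_1q_2\geq1$, and by Bernoulli's inequality
\[(\eta+t_1^2)^{-3}+(\eta+t_2^2)^{-3}\leq\eta^{-3}\Bigl(\frac1{1+q_1}+\frac1{1+q_2}\Bigr)\leq\eta^{-3}.\qedhere\]
\end{proof}

We can now complete the proof of \eqref{strict}.

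\begin{proposition}
For every $p>2$, $\gamma^*(X)<2^{1-1/p}$.
\end{proposition}
\begin{proof}
The function
\[\psi(s,t):=\tfrac12\bigl(\abs{s+t}^p+\abs{s-t}^p\bigr)-\abs{s}^p-\abs{t}^p\]
is symmetric, even in each variable and homogeneous of degree $p$, and $\psi(0,t)=0$.
For $t>0$ it is strictly increasing in $s\geq0$.
Indeed, $\partial\psi/\partial s$ is positive for $s\geq t$ by the strict convexity of $s^{p-1}$, and for $0<s<t$ because $(t+s)^{p-1}-(t-s)^{p-1}\geq(2s)^{p-1}>2s^{p-1}$.

For $0<\tau<1$ define $b$ and $d$ by $b^p:=1-\tau^p$ and
\[d^p:=\min\bigl\{(2b)^p,\;2+\psi(1,\tau),\;(1-\tau)^p+b^p+\tfrac14\psi(b/2,b)\bigr\}.\]
Fix $\tau$ so small that $d^p>2$, and let $G:=\{w:\norm{w}\geq d\}$.
It remains to verify the hypothesis of Lemma~\ref{recursion}.

Given an uncovered coset $Z$ in $X_n$, let $z_0$ be the exception in Lemma~\ref{few}(a), or any element of $Z$ if there is none.
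Put
\[f:=z_0/\norm{z_0},\qquad a:=\bigl(b^p+\tau^p\abs{f'}^p\bigr)^{1/p},\qquad u:=\tau f''.\]
Then $v=(ar_{n+1},u)$ has norm $1$.
For $z\in Z$, \eqref{average} gives
\[\norm{z+v}^p=\norm{z+(0,u)}^p+\norm{a}^p+\int_0^1\psi(z',a).\]
If $z\neq z_0$, this is at least $(1-\tau)^p+b^p+\frac14\psi(b/2,b)\geq d^p$.
If $z=z_0$, then, as $\norm{z_0}>1$ and $a\geq\tau\abs{f'}$, it is at least
\[b^p+\bigl(1+\tau^p+\psi(1,\tau)\bigr)\norm{f'}^p+(1+\tau)^p\norm{f''}^p.\]
Since $(1+\tau)^p\geq1+\tau^p+\psi(1,\tau)$, this in turn is at least $2+\psi(1,\tau)\geq d^p$.
\end{proof}

\section{Constructing packings for large \texorpdfstring{$p$}{p}}\label{large}
Let $p\geq4$, and let $g,a\in\Step_n$ with $a\geq b$.
By \eqref{average}, the inequality of arithmetic and geometric means, and $\norm{g}_{p/2}\geq\norm{g}_2$,
\begin{equation}\label{overlap}
\norm{g+ar_{n+1}}^p\geq\tfrac12\bigl\lVert\abs{g}+a\bigr\rVert^p\geq2^{p-1}\ipr{\abs{\hat g}}{\hat a}\geq2^{p-1}\bigl(b\norm{g}_2\bigr)^{p/2}.
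\end{equation}
This will take care of all elements of an uncovered coset except the few counted in Lemma~\ref{few}(b).
When there are no atoms, we use the fact that these few are far from each other, which forces those of moderate norm to overlap.
The outcome is \eqref{sharp}, in the following form.

\begin{proposition}
Let $0<D<\sqrt6-2$.
Then $\gamma^*(L_p)^p\leq2/D$ for all sufficiently large $p$.
\end{proposition}
\begin{proof}
Since $D^2+4D<2$, we can fix $\theta>D$ with
\begin{equation}\label{budget}
\theta+D(2+D)/2<1.
\end{equation}
We use Lemma~\ref{recursion} with $I=\emptyset$, $b^p:=\theta$, $d^p:=2^{p-1}D$ and $G:=\{w:\norm{w}\geq d\}$.
Note that $d\leq2b$.
Let $Z$ be an uncovered coset in $X_n$.
By \eqref{overlap}, we need a function $A=\hat a\in\Step_n$ such that
\[A\geq\sqrt\theta,\qquad\norm{A}_2\leq1,\qquad\ipr{\abs{\hat z}}{A}\geq D\quad\text{for all }z\in Z.\]
How large $p$ has to be will depend only on $D$ and $\theta$.

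By Lemma~\ref{few}(b), the set $F:=\{z\in Z:\norm{z}_2^2\leq(1-p^{-2})b^2\}$ has at most $p^6$ elements.
For $z\in Z\setminus F$ and any $A\geq\sqrt\theta$, the last step of \eqref{overlap} gives $\ipr{\abs{\hat z}}{A}\geq\theta(1-p^{-2})^{p/4}\geq D$ once $p$ is large.
Let $F_0$ consist of those $z\in F$ with $\norm{\hat z}_2>p^7$, and put
\[A_0:=\sum_{z\in F_0}\abs{\hat z}/\norm{\hat z}_2^2.\]
Then $\norm{A_0}_2\leq1/p$, and $\ipr{\abs{\hat z}}{A_0}\geq1$ for $z\in F_0$.

Let $z_1,\dots,z_k$ be the remaining elements of $F$.
Denote positive and negative parts by the subscripts $+$ and $-$, and let $c_p:=\exp(p^{-1/3}/2)$.
We claim that for real $s,t$,
\begin{equation}\label{scalar}
2^{-p}\abs{s-t}^p\leq c_p\Bigl((\hat s\hat t\,)_-+e^{-p^{1/3}}\bigl(\abs{s}^p+\abs{t}^p\bigr)\Bigr).
\end{equation}
For $st\geq0$ this holds because $2^{-p}\leq e^{-p^{1/3}}$.
Otherwise we may take $s=e^h$ and $t=-e^{-h}$ with $h\geq0$, so that the left side is $\cosh^ph$ and $(\hat s\hat t\,)_-=1$.
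If $h\leq p^{-2/3}$, then $\cosh^ph\leq e^{ph^2/2}\leq c_p$.
If $h>p^{-2/3}$, then $e^{-ph}\cosh^ph\leq c_pe^{-p^{1/3}}$, since $e^{-h}\cosh h$ is decreasing.
This proves \eqref{scalar}.
Integrating it and using $\norm{z_i-z_j}\geq d$, we get
\[\int_0^1(\hat z_i\hat z_j)_-\geq D_p/2\quad(i\neq j),\qquad\text{where }D_p:=D/c_p-4p^{14}e^{-p^{1/3}}.\]
As $D_p\to D$, we may assume that $0<D_p<1$.

Suppose that $k\geq1$, and let $\xi=\sum_i\pi_i\abs{\hat z_i}$ be the convex combination of the $\abs{\hat z_i}$ of least $L_2$-norm.
Then $\ipr{\abs{\hat z_i}}{\xi}\geq\norm{\xi}_2^2$ for all $i$.
Put $\xi_1:=\sum_i\pi_i(\hat z_i)_+$ and $\xi_2:=\sum_i\pi_i(\hat z_i)_-$.
Since $\norm{\hat z_i}_2>1$, we have
\begin{align*}
\alpha&:=\norm{\xi_1}_2^2+\norm{\xi_2}_2^2\geq\sum_i\pi_i^2,\\
\beta&:=2\ipr{\xi_1}{\xi_2}=\sum_{i\neq j}\pi_i\pi_j\int_0^1(\hat z_i\hat z_j)_-\geq\frac{D_p}2\Bigl(1-\sum_i\pi_i^2\Bigr).
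\end{align*}
Thus $D_p\alpha+2\beta\geq D_p$.
Also $\alpha\geq\beta$ and $\norm{\xi}_2^2=\alpha+\beta$, so
\[(2+D_p)\norm{\xi}_2^2=2(D_p\alpha+2\beta)+(2-D_p)(\alpha-\beta)\geq2D_p.\]
Hence $A_1:=D\xi/\norm{\xi}_2^2$ satisfies $\ipr{\abs{\hat z_i}}{A_1}\geq D$ for all $i$, and $\norm{A_1}_2^2\leq D^2(2+D_p)/(2D_p)$.
If $k=0$, put $A_1:=0$.

Finally let $A:=\bigl(\theta+(A_0+A_1)^2\bigr)^{1/2}$.
It dominates each of $\sqrt\theta$, $A_0$ and $A_1$, and
\[\norm{A}_2^2\leq\theta+\biggl(\frac1p+D\sqrt{\frac{2+D_p}{2D_p}}\biggr)^2.\]
By \eqref{budget}, the right side is less than $1$ for large $p$.
\end{proof}

Atoms cause a new difficulty.
On an atom the displacement has only one sign, so it cannot move a new center away from two old ones that lie on opposite sides.
We avoid such conflicts by keeping any two centers that are close on $[0,1]$ either on a common grid in $\ell_p(I)$, or far apart in a way that survives a bounded change in a few coordinates.
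The next proposition implies \eqref{limit}: for large $p$ take $\eta$ to be a suitable multiple of $\sqrt{(\log p)/p}$, and for bounded $p$ use \eqref{strict}.

\begin{proposition}
There is an absolute constant $C_0$ such that if $0<\eta<1/10$ and $p\geq C_0\eta^{-2}\log(1/\eta)$, then $\gamma^*(X)\leq1/(1-3\eta)$.
\end{proposition}
\begin{proof}
Put $b:=1-\eta$, $d:=2-6\eta$, $N:=\lceil\eta^{-3}\rceil$, and
\[m(t):=(2N+3)^{\lceil(2-t)/\eta\rceil}\quad(0\leq t<2),\qquad M:=m(0).\]
Since $\log M=O(\eta^{-1}\log(1/\eta))$, a suitable $C_0$ ensures that $p\geq4$,
\begin{equation}\label{plarge}
(2NM+1)b^p\leq1/2\quad\text{and}\quad2^{-1/p}\geq N^{-1/p}\geq1-\eta/2.
\end{equation}
For a positive integer $k$, let $T_k$ be the set of vectors in $\ell_p(I)$ with at most $k$ non-zero coordinates, each of absolute value at most $k$.
Note that $T_k\pm T_l\subseteq T_{k+l}$.
Let $G$ be the set of all $w\in X$ that satisfy one of the following conditions:
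\begin{enumerate}
\item[(G1)] $\norm{w'}\geq d$;
\item[(G2)] $w''\neq0$, and all coordinates of $w''$ are in $d\Z$;
\item[(G3)] $\norm{w'}<d$ and $\dist(w'',T_{m(\norm{w'})})\geq d$.
\end{enumerate}
Then $G=-G$ contains all $w$ with $\norm{w'}\geq2b$, and its elements have norm at least $d$.
We verify the hypothesis of Lemma~\ref{recursion} for an uncovered coset $Z$ in $X_n$.

By Lemma~\ref{few}(b), the set $F:=\{z\in Z:\norm{z'}_2^2\leq b^3\}$ has at most $N$ elements.
Let $a$ be the pointwise maximum of the constant $b$ and the functions $b\abs{z'}/\norm{z'}$, where $z\in F$ and $z'\neq0$.
Then $\norm{a}^p\leq(N+1)b^p\leq1/2$.
By \eqref{overlap} and \eqref{plarge},
\[\norm{z'+ar_{n+1}}\geq
\begin{cases}
2^{1-1/p}b^{5/4}\geq2b^3\geq d&\text{if }z\in Z\setminus F,\\
(1-\eta/2)(\norm{z'}+b)&\text{if }z\in F.
\end{cases}\]
Call $z$ \emph{critical} if $z\in F$ and $\norm{z'}<d/2$.
If $z\in Z$ is not critical, then $z+v$ satisfies (G1), whatever $u$ is.
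If $z$ is critical, then $\norm{z'+ar_{n+1}}\geq\norm{z'}+d/2+\eta$, and we put
\[m_z:=m(\norm{z'}+d/2+\eta).\]
Because $m(\cdot)$ is non-increasing, it suffices to find $u\in\ell_p(I)$ with $\norm{u}^p\leq1/2$ such that each critical $z$ satisfies
\begin{equation}\label{goal}
z''+u\in(d\Z)^I\setminus\{0\}\quad\text{or}\quad\dist(z''+u,T_{m_z})\geq d.
\end{equation}

\emph{Case 1: some critical $y$ has $\dist(y'',T_{2Nm_y})<d/2$.}
Round each coordinate of $y''$ to a nearest multiple of $d$, call the result $q$, and put $u:=q-y''$.
Comparing $y''$ with a vector of $T_{2Nm_y}$ at distance less than $d/2$, we see that $q$ vanishes off the support of that vector, that $q\in T_{2Nm_y+2}$, and that
\[\norm{u}^p\leq(2Nm_y+1)(d/2)^p\leq1/2.\]
Let $z$ be critical and $w:=z-y$, so that $z''+u=w''+q$.
If $w=0$ or $w$ satisfies (G2), then $z''+u\in(d\Z)^I$.
This vector is not zero, since otherwise $\norm{z}^p\leq(d/2)^p+\norm{u}^p\leq1$.
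In the remaining case $w$ satisfies (G3), because $w\in G$ and $\norm{w'}<d$.
Now $\norm{w'}\leq\min\{\norm{z'},\norm{y'}\}+d/2$, and therefore
\[m(\norm{w'})\geq(2N+3)\max\{m_z,m_y\}\geq m_z+2Nm_y+2.\]
It follows that $\dist(w''+q,T_{m_z})\geq\dist(w'',T_{m(\norm{w'})})\geq d$.
So \eqref{goal} holds.

\emph{Case 2: every critical $z$ has $\dist(z'',T_{2Nm_z})\geq d/2$.}
A critical $z$ with $\norm{z''}_\infty>2Nm_z$ satisfies \eqref{goal} for any $u$ of norm at most $1$, since $2Nm_z-1-m_z\geq d$.
We distribute coordinates among the other critical vectors in rounds $k=1,2,\dots$.
In each round each of these vectors $z$, in turn, takes a coordinate not yet taken at which $\abs{z''}$ is largest.
It takes nothing if $z''$ vanishes at all coordinates not yet taken.

Fix such a $z$.
Let $c_k$ be the value of $\abs{z''}$ at the coordinate it takes in round $k$, or $0$ if it takes none.
Let $s_1\geq s_2\geq\cdots$ be the decreasing rearrangement of $\abs{z''}$, padded with zeros if necessary.
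The sequence $(c_k)$ is non-increasing, and $c_k\geq s_{kN}$ since fewer than $kN$ coordinates were taken earlier.
Hence
\[N\sum_{k>m_z}c_k^p\geq\sum_{i\geq(m_z+1)N}s_i^p\geq\sum_{i>2Nm_z}s_i^p\geq(d/2)^p,\]
where the last step holds because the restriction of $z''$ to its $2Nm_z$ largest coordinates belongs to $T_{2Nm_z}$.
So $\rho:=\bigl(\sum_{k>m_z}c_k^p\bigr)^{1/p}$ is at least $(1-\eta/2)d/2$.
At the coordinate taken by $z$ in round $k$, let $u$ have the sign of $z''$ and absolute value $b\min\{1,c_k/\rho\}$.

Do this for each of the vectors $z$, and let $u$ vanish at the coordinates never taken.
Then $\norm{u}^p\leq N(M+1)b^p\leq1/2$.
Along the coordinates taken by $z$, the values of $\abs{z''+u}$ are non-increasing, and for $k>m_z$ they equal $(1+b/\rho)c_k$.
A vector of $T_{m_z}$ is non-zero at no more than $m_z$ of these coordinates, so
\[\dist(z''+u,T_{m_z})\geq\rho+b\geq(1-\eta/2)(1-3\eta)+1-\eta\geq d.\]
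Thus \eqref{goal} holds in this case too, and Lemma~\ref{recursion} gives $\gamma^*(X)\leq2/d$.
\end{proof}

\end{document}
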